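\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{question}{Question}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HD}{\mathrm{HD}}

\title[Universality of the Multicorns]{Universality of the multicorns: small copies and Hausdorff dimension in real-analytic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sets resembling the tricorn have been observed in many families of rational maps with an antiholomorphic symmetry. We prove a real counterpart of McMullen's universality theorem that accounts for them. In an arbitrary real-analytic family of anti-rational maps, away from collisions of critical points of the third iterate, small multicorns accumulate at a parameter if and only if it is a limit of parameters with an indifferent cycle whose multiplier varies with real rank two. The straightening maps of these copies are bijections. We also show that the set of such parameters, unless it is empty, has full Hausdorff dimension.
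\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $d\geq 2$, and let $\iota$ denote either the identity of $\C$ or complex conjugation. We write $e_a(z)=\iota(z^d)+a$.

\begin{definition}[Multibrot Sets and Multicorns]
Let $\M_d^\iota$ be the set of $a\in\C$ for which the orbit of $0$ under $e_a$ is bounded. It is the \emph{multibrot set} $\M_d$ if $\iota$ is the identity, and the \emph{multicorn} $\M_d^*$ otherwise. The set $\M_2^*$ is the \emph{tricorn}.
\end{definition}

McMullen \cite{Mc} proved that small multibrot sets are dense in the bifurcation locus of every holomorphic family of rational maps. Real families contain other shapes as well. Milnor found sets resembling the tricorn among real cubic polynomials \cite{M1} and in real slices of bicritical rational maps \cite{M2}. Inou and Mukherjee \cite[\S 1]{IM2} state the general expectation: multicorn-like sets should occur in any family of rational maps in which two critical orbits are exchanged by an antiholomorphic involution. We prove this under a necessary and sufficient condition.

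Let $(f_t)_{t\in\Lambda}$ be a family of anti-rational maps (complex conjugates of rational maps) of degree $D\geq2$, whose coefficients are real-analytic on a real-analytic manifold $\Lambda$. This setting includes the symmetric families just mentioned. Indeed, if a rational map $R$ commutes with an antiholomorphic involution $\sigma$, then $f=\sigma\circ R$ is anti-rational and $f^{\circ2}=R^{\circ2}$.

Let $\Lambda_0\subset\Lambda$ be the set on which the number of distinct critical points of $f_t^{\circ3}$ is locally constant. This number is bounded and lower semicontinuous, so $\Lambda_0$ is open and dense.

\begin{definition}[Rank Two Bifurcations]
A parameter $t_0\in\Lambda_0$ is \emph{indifferent of rank two} if an even iterate of $f_{t_0}$ has a fixed point of multiplier $\lambda(t_0)\neq1$ with $|\lambda(t_0)|=1$, and the multiplier $t\mapsto\lambda(t)\in\C$ of its continuation is a submersion at $t_0$. We denote by $\B$ the closure in $\Lambda_0$ of the set of these parameters.
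\end{definition}

\begin{definition}[Small Copies]\label{copy}
Put $\Delta=\{|\xi|\leq4\}$. An \emph{$\epsilon$-perturbation} of the family $(e_\xi)$ is a real-analytic family
\[
g_\xi(z)=\iota\bigl(z^d+\phi_\xi(z)\bigr)+\xi,\qquad \xi\in\Delta,\quad |z|<100,
\]
where $\phi_\xi$ is holomorphic in $z$, vanishes to order at least $d$ at $0$, and satisfies
\[
\sup|\phi_\xi|\leq\epsilon,\qquad \sup|\phi_\xi-\phi_{\xi'}|\leq\epsilon|\xi-\xi'|.
\]
Its \emph{connectedness locus} $\M(g)$ is the set of $\xi$ with $|g_\xi^{\circ n}(0)|\leq10$ for all $n$.

An \emph{$\epsilon$-copy of $\M_d^\iota$} is a real-analytic embedding $t:\Delta\to\Lambda_0$ such that some iterate $f_{t(\xi)}^{\circ N}$, written in a M\"obius coordinate depending real-analytically on $\xi$, is an $\epsilon$-perturbation of $(e_\xi)$.
\end{definition}

\begin{theorem}[Universality of the Multicorns]\label{universal}
For $t_0\in\Lambda_0$, the following are equivalent:
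\begin{enumerate}
\item $t_0\in\B$.
\item There is $d\geq2$ such that every neighborhood of $t_0$ contains an $\epsilon$-copy of $\M_d^*$ for every $\epsilon>0$.
\item There is $d\geq2$ such that every neighborhood of $t_0$ contains an $\epsilon$-copy of $\M_d$ for every $\epsilon>0$.
\end{enumerate}
One can take $d\leq 2^{2D-2}$. One can take $d=2$ if, for all $t$ near $t_0$, each critical point of $f_t$ with infinite orbit is simple and is not a critical value of $f_t^{\circ2}$.
\end{theorem}

The set $\B$ cannot be replaced by the whole bifurcation locus. Already for the tricorn, there are boundary points that are not limits of centers of hyperbolic components \cite{IM1}.

The next theorem justifies the word `copy'. For small $\epsilon$, each $g_\xi$ is polynomial-like or anti-polynomial-like over the disk $\{|z|<10\}$. A \emph{hybrid equivalence} is a quasiconformal conjugacy between neighborhoods of the filled Julia sets whose $\overline\partial$-derivative vanishes almost everywhere on the filled Julia set \cite{DH2}. Call $a$ \emph{rigid} if $e_a$ is not conjugate to any $e_b$ with $b\neq a$ by a quasiconformal map that is conformal near $\infty$ and tangent to the identity there.

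\begin{theorem}[Bijectivity of Straightening]\label{bijection}
For each $d$ there are $\epsilon_0,C>0$ with the following property. For every $\epsilon$-perturbation with $\epsilon\leq\epsilon_0$, there is a bijection $H:\M_d^\iota\to\M(g)$ such that:
\begin{enumerate}
\item $g_{H(a)}$ is hybrid equivalent to $e_a$, and $|H(a)-a|\leq C\epsilon$.
\item If $a$ is hyperbolic or rigid, then $H$ is continuous at $a$ and $H^{-1}$ is continuous at $H(a)$.
\end{enumerate}
\end{theorem}

We do not claim continuity everywhere. Straightening is discontinuous for the small tricorns in the tricorn \cite{I,IM2}.

Bifurcation loci of holomorphic families have full Hausdorff dimension, by work of Shishikura, Tan Lei and McMullen \cite{Sh,T,Mc}. We obtain the corresponding real statement.

\begin{theorem}[Full Dimension]\label{dimension}
If an open set $W\subset\Lambda_0$ meets $\B$, then
\[
\HD(\B\cap W)=\dim_{\mathbb R}\Lambda.
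\]
\end{theorem}

The closest earlier results concern specific polynomial families. Inou \cite{I} found homeomorphic copies of the Mandelbrot set in the tricorn, using the theory of Inou and Kiwi \cite{IK}. Inou and Mukherjee constructed straightening maps for multicorn-like sets in the multicorns \cite{IM2} and in the real cubic family \cite{IM3}. Surjectivity of straightening for primitive hyperbolic polynomial combinatorics is due to Shen and Wang \cite{SW}. These arguments use external rays, or the freedom to perform surgery inside the family. Neither is available in an arbitrary family.

Our rescaling at Misiurewicz parameters follows McMullen \cite{Mc} (see also \cite{DH2}). Two other steps of his proof rely on holomorphic dependence on the parameter, and have to be replaced. The first is the use of Montel's theorem to find Misiurewicz parameters. After some preparation in Section \ref{background}, we find them in Section \ref{gate} by making a critical orbit meet the backward orbit of a repelling point near a perturbed parabolic point. Theorem \ref{universal} is then proved in Section \ref{copies}. The second is the Douady--Hubbard theory of holomorphic one-parameter families of polynomial-like maps. In Section \ref{straightening} we use instead a contraction on a space of Beltrami coefficients. Section \ref{hd} contains the proof of Theorem \ref{dimension}, and Section \ref{examples} gives examples.

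\section{Critical Points and Misiurewicz Parameters}\label{background}

By a \emph{surface} we mean a two-dimensional real-analytic submanifold $\Sigma\subset\Lambda_0$. We write $\B(\Sigma)$ for the set $\B$ of the family restricted to $\Sigma$, so that $\B(\Sigma)\subset\B$. Standard facts of holomorphic dynamics \cite{M3} will be applied to even iterates of $f_t$.

On $\Lambda_0$ the critical points of $f_t^{\circ3}$ do not split. They therefore move real-analytically, with constant local degrees. The local degree of a composition is a product of upper semicontinuous factors, so each factor is locally constant whenever the product is. It follows that every critical point $c$ of $f_t$ has a real-analytic continuation $c(t)$, and that the local degrees of $f_t$ at $c(t)$, $f_t(c(t))$ and $f_t^{\circ2}(c(t))$ are locally constant. In particular, a relation $f_t^{\circ j}(c)=c'$ between critical points, with $j\leq2$, persists under perturbation.

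\begin{definition}[Transverse Misiurewicz Parameters]\label{mis}
A point $t_0$ of a surface $\Sigma$ is a \emph{transverse Misiurewicz parameter} if there are a point $c(t)$ depending real-analytically on $t\in\Sigma$ near $t_0$, and integers $\ell\geq1$, $d\geq2$, such that:
\begin{enumerate}
\item $f_t^{\circ\ell}$ has local degree $d$ at $c(t)$ for all $t$ near $t_0$.
\item $f_{t_0}^{\circ\ell}(c(t_0))$ is a repelling periodic point, with continuation $p(t)$.
\item In a local chart, $t\mapsto f_t^{\circ\ell}(c(t))-p(t)$ is a local diffeomorphism at $t_0$.
\end{enumerate}
\end{definition}

We may always increase $\ell$, moving $p$ along its cycle. The next lemma lets us close up the orbit of $c$ with either parity.

\begin{lemma}[Unramified Preimages]\label{preimages}
In Definition \ref{mis}, one can choose $c$, $\ell$ and $d\leq2^{2D-2}$ so that $c(t_0)$ is a critical point of $f=f_{t_0}$ and is not a critical value of $f^{\circ2}$. For any such choice, every punctured neighborhood of $p(t_0)$ contains a point $x$ such that some iterate $f^{\circ k}$ sends $x$ to $c(t_0)$ with local degree one. The parity of $k$ can be prescribed.
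\end{lemma}

\begin{proof}
First replace $c$ by the first critical point on its orbit. If it is a critical value of $f^{\circ2}$, there is a critical point $c_1$ with $f^{\circ j}(c_1)=c$ and $j\in\{1,2\}$. This relation and the local degrees along it persist, so we may replace $(c,\ell)$ by $(c_1,\ell+j)$. A critical point that lands on a repelling cycle is not periodic. Hence no critical point occurs twice, and the process stops. Now $d$ is a product of local degrees $d_i$ at distinct critical points. Since $\sum(d_i-1)\leq2D-2$, we have $d\leq2^{2D-2}$.

The point $c$ has at least four distinct preimages under $f^{\circ2}$, all simple. A fiber of $f^{\circ n}$ that consists of critical points contains at least $D^n/2$ of them, counted with multiplicity, and there are only $2D^n-2$ in total. So for every $n$, the point $c$ has a simple preimage under $f^{\circ(n+2)}$.

As $c$ is not periodic, these preimages are distinct, and each critical orbit passes through $c$ at most once. Thus one of them, say $x_0$, lies on no critical orbit. It is not exceptional, and all its iterated preimages are simple. Its preimages under even iterates accumulate at every point of the Julia set, and so do its preimages under odd iterates. None of them is $p(t_0)$, because $c$ is not periodic.
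\end{proof}

\section{From Indifferent Cycles to Misiurewicz Parameters}\label{gate}

Let $t_0$ be indifferent of rank two for the family restricted to a surface $\Sigma$. Then $\lambda$ is a local coordinate on $\Sigma$. After an arbitrarily small change of $t_0$, we may assume that $\lambda(t_0)$ is a root of unity.

Choose an even iterate $F_t$ of $f_t$ for which the continued point is fixed and has multiplier $1$ at $t_0$. In a suitable M\"obius coordinate centered at this point,
\[
F_t(0)=0,\qquad F_{t_0}(z)=z\bigl(1-z^q/q+O(z^{q+1})\bigr)
\]
for some $q\geq1$. We make no assumption on the number of cycles of petals. The function $\kappa=-q\log F_t'(0)$ is a local coordinate on $\Sigma$ that vanishes at $t_0$.

As is done for the multicorns in \cite{Mu}, we treat the parameter and its conjugate as independent variables. Near $z=0$, the map $F_t(z)$ extends to a holomorphic function $F(z)=F_{\kappa,\kappa'}(z)$ of three variables, and $\Sigma$ becomes $\{\kappa'=\overline\kappa\}$. The identities $F(0)=0$ and $F'(0)=e^{-\kappa/q}$ continue to hold. Let $F^{-1}$ be the local inverse fixing $0$. Taylor's formula gives
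\begin{equation}\label{taylor}
\bigl(F^{\pm1}(z)/z\bigr)^{-q}=e^{\pm\kappa}\pm z^q+O\bigl(|z|^{q+1}+(|\kappa|+|\kappa'|)|z|\bigr).
\end{equation}

The following estimate is a coarse form of the parabolic implosion of Douady and Lavaurs \cite{DH1,La}. We follow orbits only half of the way past the fixed point, and so we need no Fatou coordinates. Put
\[
\Omega=\{(s,s')\in\C^2:\ |s-\pi i|<1/2,\ |s'|<4\}.
\]

\begin{lemma}[Half Passages]\label{half}
There are $\eta>0$ and holomorphic functions $\zeta_\pm(s)$ with
\[
\zeta_\pm(s)^{-q}=\frac{e^{\pm s}-1}{\pm s}
\]
such that the following holds for either sign. Let $\omega^q=\pm1$, and let $u(\kappa,\kappa')$ be holomorphic near the origin, with $0<|u(0,0)|<\eta$ and $|\arg(u(0,0)/\omega)|<\eta$. Set $(\kappa,\kappa')=(s/N,s'/N)$. Then, uniformly on $\Omega$,
\[
N^{1/q}F^{\circ\pm N}(u)\longrightarrow\omega\,\zeta_\pm(s)\qquad(N\to\infty).
\]
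For large $N$, all intermediate iterates lie in a fixed disk about $0$ on which $F$ and $F^{-1}$ are univalent.
\end{lemma}

\begin{proof}
We treat the upper sign. For the lower one, replace $F$ by $F^{-1}$ and $\kappa$ by $-\kappa$ throughout. Put $z_j=F^{\circ j}(u)$ and $Z_j=(z_j/\omega)^{-q}$. By \eqref{taylor}, as long as $z_j$ is small,
\begin{equation}\label{step}
Z_{j+1}=e^\kappa Z_j+1+E_j,\qquad |E_j|\leq C|Z_j|^{-1/q}\bigl(1+|Z_j|/N\bigr).
\end{equation}
Let $L=|u(0,0)|^{-q}$ and $w_j=L+\sum_{k=1}^je^{-\kappa k}$. There is an absolute constant $b\in(0,1)$ such that, for $N$ large in terms of $L$,
\[
|w_j|\geq b(L+j)\qquad(0\leq j\leq N).
\]
For $j\leq N/10$ this holds because each term of the sum has real part greater than $1/2$. For $x=j/N\in[1/10,1]$, it holds because $w_j/N=(1-e^{-sx})/s+o(1)$ and $1/4<|sx|<4$.

We claim that, if $\eta$ is small and $N$ is large, then
\begin{equation}\label{close}
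|e^{-\kappa j}Z_j-w_j|\leq\tfrac b2(L+j)\qquad(0\leq j\leq N).
\end{equation}
The assumption on $\arg u$ gives $|Z_0-L|\leq bL/4$. Suppose that \eqref{close} holds for all $k<j$. Then $|Z_k|$ is comparable to $L+k$, so $|z_k|=O(\eta)$ and $|E_k|\leq C'(L+k)^{-1/q}$. Summing \eqref{step} gives
\begin{equation}\label{sum}
|e^{-\kappa j}Z_j-w_j|\leq bL/4+C''\sum_{k<j}(L+k)^{-1/q}\leq bL/4+C''\eta j.
\end{equation}
The constants do not depend on $\eta$. This proves \eqref{close} once $C''\eta\leq b/2$.

For $j=N$, the middle term of \eqref{sum} is $o(N)$. Hence $Z_N/N\to(e^s-1)/s$.

It remains to identify the $q$-th root. By \eqref{close}, the ratio $Z_j/(e^{\kappa j}w_j)$ stays within $1/2$ of $1$. The ratios $z_{j+1}/z_j$ and $w_{j+1}/w_j$ are uniformly close to $1$. Therefore $z_j/\omega$ follows the branch of $(e^{\kappa j}w_j)^{-1/q}$ obtained by continuation in $j$ from the positive root of $L$. Thus the limit is $\omega\zeta_+(s)$, where $\zeta_+(s)$ is obtained by continuing $((e^{sx}-1)/s)^{-1/q}$ over $0<x\leq1$ from the branch asymptotic to $x^{-1/q}$. It depends on neither $u$ nor $\omega$.
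\end{proof}

\begin{proposition}\label{BtoM}
Every point of $\B(\Sigma)$ is a limit of transverse Misiurewicz parameters of $\Sigma$.
\end{proposition}

\begin{proof}
It suffices to treat the parabolic parameter $t_0$ above. Its parabolic cycle attracts an infinite critical orbit of $f_{t_0}$. Let $c$ be the last critical point on this orbit. Orbits converge to a parabolic point tangentially to an attracting direction. So for a suitable $M$, the holomorphic extension of $u(t)=f_t^{\circ M}(c(t))$ satisfies the hypothesis of Lemma \ref{half}, for some $\omega_+$ with $\omega_+^q=1$.

Since $\zeta_-(\pi i)^q=-\zeta_+(\pi i)^q$, there is $\omega_-$ with $\omega_-^q=-1$ and
\[
\omega_+\zeta_+(\pi i)=\omega_-\zeta_-(\pi i).
\]
The Julia set accumulates at $0$ tangentially to each repelling direction, and repelling periodic points are dense in it. Hence there is a repelling periodic point $p(t)$ whose extension satisfies the hypothesis of Lemma \ref{half} for $\omega_-$. The holomorphic functions
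\[
\Psi_N=N^{1/q}\bigl(F^{\circ N}(u)-F^{\circ-N}(p)\bigr)
\]
converge on $\Omega$ to $\omega_+\zeta_+(s)-\omega_-\zeta_-(s)$. This limit does not depend on $s'$. Its zero at $\pi i$ is simple, because
\[
(\omega_+\zeta_+)^{-q}-(\omega_-\zeta_-)^{-q}=(e^s-e^{-s})/s.
\]

By Cauchy's estimates, the functions $s\mapsto\Psi_N(s,\overline s)$ converge in $C^1$ near $\pi i$. For large $N$ they therefore have a zero $s_N\to\pi i$ with invertible real derivative. Let $t_N\in\Sigma$ be the parameter $\kappa=s_N/N$. Applying the local diffeomorphism $F_t^{\circ N}$ to both points shows that $F_t^{\circ2N}(u(t))-p(t)$ has a non-degenerate zero at $t_N$.

For $t$ near $t_N$, the map $f_t^{\circ(M-1)}$ is non-singular at $f_t(c(t))$ by the choice of $c$, and $F_t^{\circ2N}$ is non-singular at $u(t)$. So the local degree of $F_t^{\circ2N}\circ f_t^{\circ M}$ at $c(t)$ is that of $f_t$, which is constant. Thus $t_N$ is a transverse Misiurewicz parameter, and $t_N\to t_0$.
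\end{proof}

\section{Constructing the Small Copies}\label{copies}

\begin{lemma}[Rescaling]\label{rescale}
Let $t_0\in\Sigma$ be a transverse Misiurewicz parameter, with $c$ and $d$ as in Lemma \ref{preimages}. Then every neighborhood of $t_0$ in $\Sigma$ contains $\epsilon$-copies of $\M_d^*$ and of $\M_d$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Take coordinates on $\Sigma$ with $t_0=0$. We may assume that $\ell$ is even. Let $r$ be an even multiple of the period of $p$. Choose a linearizing coordinate $w$ at $p(t)$, real-analytic in $t$, in which $f_t^{\circ r}(w)=\rho(t)w$. Put $\rho_0=\rho(0)$. In a M\"obius coordinate $z$ centered at $c(t)$,
\[
f_t^{\circ\ell}(z)=h(t)+z^dA_t(z),
\]
where $A_0(0)\neq0$, $h(0)=0$, and the real derivative $Dh(0)$ is invertible.

Take $x$ and $k$ from Lemma \ref{preimages}, with $x$ in the linearizing disk. We take $k$ odd if $\iota$ is conjugation, and even otherwise. The point $x$ continues as a preimage $x(t)$ of $c(t)$, and near it
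\[
f_t^{\circ k}(w)=\iota\bigl(B_t(w-x(t))\bigr),
\]
with $B_t$ holomorphic, $B_t(0)=0$, and $\beta:=B_0'(0)\neq0$. Put $N=\ell+rn+k$ and $y_n(t)=\rho(t)^nh(t)-x(t)$. Then
\begin{equation}\label{return}
f_t^{\circ N}(z)=\iota\Bigl(B_t\bigl(y_n(t)+\rho(t)^nz^dA_t(z)\bigr)\Bigr)
\end{equation}
whenever $z$ and the argument of $B_t$ are small.

Substitute $t=Dh(0)^{-1}(\rho_0^{-n}v)$. On compact sets of the $v$-plane, and in the $C^1$ sense, we have $(\rho(t)/\rho_0)^n=1+O(n|\rho_0|^{-n})$ and $y_n\to v-x(0)$. So for large $n$, the function $y_n$ is a real-analytic coordinate on a disk in $\Sigma$, with range $\{|y_n|<1\}$. On this disk, both $t$ and its derivative with respect to $y_n$ are $O(|\rho_0|^{-n})$.

Choose $\gamma_n\neq0$ with
\[
\iota\bigl(\beta A_0(0)\rho_0^n\gamma_n^d\bigr)=\gamma_n.
\]
This is possible for both choices of $\iota$, and $\gamma_n\to0$. Substitute $z=\gamma_n\zeta$ and $y_n=\iota(\gamma_n\alpha)/\beta$. The argument of $B_t$ in \eqref{return} becomes
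\[
\frac{\iota(\gamma_n)}{\beta}\left(\iota(\alpha)+\zeta^d\,\frac{\rho(t)^n}{\rho_0^n}\,\frac{A_t(\gamma_n\zeta)}{A_0(0)}\right).
\]
Consequently
\[
\gamma_n^{-1}f_t^{\circ N}(\gamma_n\zeta)\longrightarrow\iota(\zeta^d)+\alpha
\]
uniformly for $|\zeta|\leq100$ and $|\alpha|\leq5$, together with the first real derivatives in $\alpha$.

The value $\xi$ of this rescaled map at $\zeta=0$ tends to $\alpha$ in $C^1$. It can therefore be used as the parameter on $\Delta$. By \eqref{return}, the rescaled map has local degree $d$ at $0$. It is thus an $\epsilon$-perturbation of $(e_\xi)$ for large $n$.
\end{proof}

\begin{remark}
In a holomorphic family, the copies obtained in this way are asymptotically similar to the model. Here they are asymptotically real-affine images of it, with the distortion of $Dh(0)^{-1}$.
\end{remark}

\begin{lemma}\label{inside}
Let $\epsilon$ be small in terms of $d$. Then every $\epsilon$-copy of $\M_d^\iota$ contains a transverse Misiurewicz parameter of its own disk, and every $\epsilon$-copy of $\M_d$ contains an indifferent parameter of rank two.
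\end{lemma}

\begin{proof}
Both assertions concern non-degenerate zeros of functions of $\xi$, and these functions depend continuously on the perturbation in the $C^1$ sense. It suffices to find such zeros for $(e_\xi)$.

Choose $\omega$ with $\omega^d=1$ and $|\omega-1|\geq\sqrt3$, and choose $a\neq0$ with $\iota(a^d)=(\omega-1)a$. Then $|a|\leq2$, and $e_a^{\circ2}(0)=\omega a$ is fixed. At both $a$ and $\omega a$, the derivative of $e_a$ is a similarity of ratio $m=d|\omega-1|\geq4$. A unit change of parameter moves $e_a^{\circ2}(0)$ with speed at least $m-1$, and moves the fixed point with speed at most $1/(m-1)$. So their difference has invertible derivative.

A fixed point $z$ of $z^d+\xi$ satisfies $\xi=z-z^d$ and has multiplier $\lambda=dz^{d-1}$. Where $\lambda=-1$, both $\xi$ and $\lambda$ are locally biholomorphic functions of $z$. This gives the second assertion.
\end{proof}

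\begin{proposition}\label{closure}
For every surface $\Sigma$, the set $\B(\Sigma)$ is the closure in $\Sigma$ of the set of transverse Misiurewicz parameters.
\end{proposition}

\begin{proof}
One inclusion is Proposition \ref{BtoM}. The other follows from Lemma \ref{rescale} and the second assertion of Lemma \ref{inside}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
An indifferent parameter of rank two is still of rank two on a suitable surface through it. So if $t_0\in\B$, Proposition \ref{BtoM} and Lemma \ref{rescale} provide copies of both kinds in every neighborhood of $t_0$. As $d\leq2^{2D-2}$, a single value of $d$ occurs in all neighborhoods. This proves (2) and (3).

Under the additional hypothesis, the critical point $c$ in the proof of Proposition \ref{BtoM} is simple and is not a critical value of the second iterate. Both properties persist at $t_N$, so $d=2$.

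Conversely, by Lemma \ref{inside} and Proposition \ref{closure}, every $\epsilon$-copy with $\epsilon$ small meets $\B$. Hence each of (2) and (3) implies (1).
\end{proof}

\section{Bijectivity of Straightening}\label{straightening}

Throughout this section $g$ is an $\epsilon$-perturbation, $\epsilon$ is small, and implicit constants depend only on $d$. We recall that $|a|\leq2$ for $a\in\M_d^\iota$, and that the filled Julia set $K(e_a)$ then lies in $\{|z|\leq2\}$.

For a Beltrami coefficient $\mu$ supported in $\{|z|\leq23\}$, let $k^\mu$ be the solution of the Beltrami equation that is \emph{normalized} by $k^\mu(0)=0$ and $k^\mu(z)=z+O(1)$ at $\infty$. It depends holomorphically on $\mu$ \cite{AB}, and is uniformly bounded on $\{|z|\leq30\}$. By Cauchy's estimates,
\begin{equation}\label{lip}
\sup_{|z|\leq30}|k^\mu-k^{\widetilde\mu}|\leq C\|\mu-\widetilde\mu\|_\infty\qquad\text{if }\|\mu\|_\infty,\|\widetilde\mu\|_\infty\leq1/2.
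\end{equation}
Pulling back by a holomorphic or antiholomorphic map is a real-linear operation on Beltrami coefficients, and preserves their modulus.

\subsection{Extension to the Plane}

Write $z^d+\phi_\xi(z)=\psi_\xi(z)^d$, where $\psi_\xi(z)=z(1+\phi_\xi(z)/z^d)^{1/d}$ is close to the identity. Fix a smooth cutoff function $\tau_0$ that equals $1$ for $|z|\leq20$ and $0$ for $|z|\geq21$, and put
\[
\theta_\xi(z)=z+\tau_0(z)\bigl(\psi_\xi^{-1}(z)-z\bigr).
\]
This is a normalized diffeomorphism of $\C$, conformal off $A_0=\{20\leq|z|\leq21\}$, and
\begin{equation}\label{theta}
\|\theta_\xi-\mathrm{id}\|_{C^2}=O(\epsilon),\qquad\|\theta_\xi-\theta_{\xi'}\|_{C^2}=O(\epsilon|\xi-\xi'|).
\end{equation}
The map $G_\xi=e_\xi\circ\theta_\xi^{-1}$ agrees with $g_\xi$ on $\{|z|\leq19\}$. Each of its orbits meets $\theta_\xi(A_0)$ at most once, and orbits that leave $\{|z|\leq10\}$ escape.

Pull the standard conformal structure near $\infty$ back to the escaping set of $G_\xi$, and use the standard structure elsewhere. This defines a $G_\xi$-invariant coefficient $\mu_\xi$ of norm $O(\epsilon)$. The map $h_\xi=k^{\mu_\xi}$ conjugates $G_\xi$ to $e_{\chi(\xi)}$, where $\chi(\xi)=h_\xi(\xi)$. We obtain the \emph{straightening map} of \cite{DH2},
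\[
\chi:\M(g)\to\M_d^\iota,
\]
and $h_\xi$ is a hybrid equivalence between $g_\xi$ and $e_{\chi(\xi)}$.

\subsection{A Contraction}

Fix $a\in\M_d^\iota$, and let $A=\{18\leq|z|\leq23\}$. The sets $e_a^{-n}(A)$ are pairwise disjoint, and lie in $\{|z|\leq5\}$ for $n\geq1$. For $\nu\in L^\infty(A)$ with $\|\nu\|_\infty\leq\sqrt\epsilon$, define
\[
\nu_1=\sum_{n\geq1}(e_a^{\circ n})^*\nu,\qquad k=k^{\nu+\nu_1},\qquad k_1=k^{\nu_1},\qquad\xi=k(a).
\]
By \eqref{lip}, $|\xi|\leq3$. Since $e_a^*(\nu+\nu_1)=\nu_1$, the map $k\circ e_a\circ k_1^{-1}$ is a unicritical polynomial or anti-polynomial. The normalizations identify it:
\begin{equation}\label{lift}
k\circ e_a=e_\xi\circ k_1.
\end{equation}
Let $T_a(\nu)$ be the restriction to $A$ of the Beltrami coefficient of $\theta_\xi\circ k_1$.

\begin{lemma}\label{contraction}
The map $T_a$ has a unique fixed point in the ball $\|\nu\|_\infty\leq\sqrt\epsilon$, and this fixed point has norm $O(\epsilon)$. The corresponding value $\xi=k(a)$ is the unique point of $\M(g)$ with $\chi(\xi)=a$.
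\end{lemma}

\begin{proof}
The map $k_1$ is conformal on $\{|z|>5\}$. So on $A$,
\[
T_a(\nu)=(\mu_{\theta_\xi}\circ k_1)\cdot\overline{k_1'}/k_1',
\]
where $\mu_{\theta_\xi}$ is the coefficient of $\theta_\xi$. By \eqref{lip} and Cauchy's estimates, the quantities $\xi$, $k_1|_A$ and $k_1'|_A$ are Lipschitz functions of $\nu$, and $k_1'|_A$ is close to $1$. By \eqref{theta}, the size and the Lipschitz constant of $T_a$ are both $O(\epsilon)$. The contraction principle gives the first assertion.

Let $\nu$ be the fixed point. Since $k_1^{-1}(A_0)\subset A$, the normalized map $\theta_\xi\circ k_1$ has coefficient $\nu+\nu_1$, and hence equals $k$. Now \eqref{lift} reads
\[
k\circ e_a=G_\xi\circ k.
\]
In particular $\xi\in\M(g)$. The coefficient of $k^{-1}$ is $G_\xi$-invariant, and it vanishes near $\infty$ and almost everywhere on the non-escaping set. These properties characterize $\mu_\xi$. So $k^{-1}=h_\xi$ and $\chi(\xi)=a$.

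Conversely, suppose that $\xi\in\M(g)$ and $\chi(\xi)=a$. Put $k=h_\xi^{-1}$, so that $\xi=k(a)$. Let $\mu$ be the coefficient of $k$, and let $\nu=\mu|_A$. Then $\|\nu\|_\infty=O(\epsilon)$. By \eqref{lip}, $h_\xi(\theta_\xi(A_0))\subset A$, so $\mu$ vanishes outside $\bigcup_{n\geq0}e_a^{-n}(A)$. The identity
\[
k\circ e_a=e_\xi\circ(\theta_\xi^{-1}\circ k)
\]
shows that $\theta_\xi^{-1}\circ k$ has coefficient $e_a^*\mu$. Off $A$ it also has coefficient $\mu$. Hence $\mu=\nu+\nu_1$ and $\theta_\xi^{-1}\circ k=k^{\nu_1}$. This says that $T_a(\nu)=\nu$, and so $\xi$ is the parameter found above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bijection}]
By Lemma \ref{contraction}, $\chi$ is a bijection. Let $H=\chi^{-1}$. Since $H(a)=k(a)$, part (1) follows from \eqref{lip}.

For (2), suppose that $a_j\to a$ and $H(a_j)\to\xi$. Along a subsequence, the maps $k_j=h_{H(a_j)}^{-1}$ converge to a normalized quasiconformal conjugacy $k$ from $e_a$ to $G_\xi$. Then $h_\xi\circ k$ conjugates $e_a$ to $e_{\chi(\xi)}$. It is conformal near $\infty$, and hence on the basin of $\infty$.

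If $a$ or $\chi(\xi)$ is rigid, it follows that $\chi(\xi)=a$. If one of them is hyperbolic, then both are. In that case every compact subset of the interior of $K(e_a)$ lies in $K(e_{a_j})$ for large $j$. So $h_\xi\circ k$ is conformal off the Julia set, which has zero area, and again $\chi(\xi)=a$. Both continuity statements now follow from the compactness of $\M_d^\iota$ and $\M(g)$.
\end{proof}

If we change the functions $\phi_\xi$ by at most $\delta$ in the supremum norm, keeping the bounds of Definition \ref{copy} with $\epsilon=\epsilon_0$, then $T_a$ changes by $O(\delta)$. So does its fixed point. Thus the two inverse straightening maps satisfy
\begin{equation}\label{depend}
|H(a)-\widetilde H(a)|\leq C\delta\qquad\text{for all }a\in\M_d^\iota.
\end{equation}

\section{Hausdorff Dimension}\label{hd}

In this section $\iota$ is the identity. Let $\mathrm{Mis}\subset\M_d$ be the set of parameters for which $0$ is strictly preperiodic. We use three known facts.
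\begin{itemize}
\item The set $\mathrm{Mis}$ is a dense subset of $\partial\M_d$.
\item $\HD(\partial\M_d)=2$ \cite{Sh,Mc}.
\item If $a\in\mathrm{Mis}$ and $e_a^{\circ n}(0)=p(a)$ is periodic, then $p(a)$ is repelling and $\xi\mapsto e_\xi^{\circ n}(0)-p(\xi)$ has a simple zero at $a$ \cite{DH2,vS}.
\end{itemize}

\begin{lemma}\label{holder}
For an $\epsilon$-copy of $\M_d$ with $\epsilon$ small, every point of $H(\mathrm{Mis})$ is a transverse Misiurewicz parameter. The closure of $H(\mathrm{Mis})$ has Hausdorff dimension at least $2/K$, where $K=(\epsilon_0+\epsilon)/(\epsilon_0-\epsilon)$.
\end{lemma}

\begin{proof}
We freeze the non-holomorphic dependence on the parameter. For $s\in\Delta$ and $|\tau|<\epsilon_0/\epsilon$, consider the family
\[
g_{\xi}^{\tau,s}(z)=z^d+\tau\phi_s(z)+\xi.
\]
It is an $\epsilon_0$-perturbation, and it is holomorphic in $(\tau,\xi)$. Let $H_{\tau,s}$ be its inverse straightening map, and put $H_s=H_{1,s}$. Then $H_{0,s}$ is the identity. By \eqref{depend}, $H_{\tau,s}(a)$ is continuous in $\tau$, and
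\begin{equation}\label{frozen}
|H_s(a)-H_{s'}(a)|\leq C\epsilon|s-s'|.
\end{equation}
Since $g_\xi^{1,\xi}=g_\xi$, we have $\xi=H(a)$ if and only if $\xi=H_\xi(a)$.

Fix $a\in\mathrm{Mis}$ with $e_a^{\circ(n+m)}(0)=e_a^{\circ n}(0)$, and fix $s$. At $\xi=H_{\tau,s}(a)$, the $n$-th iterate of $0$ is a repelling periodic point. Near this parameter, let $E$ be the difference between the $n$-th iterate of $0$ and the continuation of that periodic point. It is holomorphic in $(\tau,\xi)$.

Every zero of $E$ in $\xi$ has the form $H_{\tau,s}(a')$, where $a'$ is one of the finitely many solutions of $e_{a'}^{\circ(n+m)}(0)=e_{a'}^{\circ n}(0)$. These points move continuously with $\tau$ and never collide. So $H_{\tau,s}(a)$ is locally the only zero, and by the argument principle its multiplicity is independent of $\tau$. It is simple for $\tau=0$, hence for all $\tau$. This has two consequences.

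First, take $\tau=1$ and regard $E$ as a function of $(\xi,s)$. Its zero set is the graph $\xi=H_s(a)$. The real derivative of $\xi\mapsto E(\xi,\xi)$ at $H(a)$ is therefore
\[
\partial_\xi E\cdot\bigl(\mathrm{id}-D_sH_s(a)\bigr),
\]
which is invertible by \eqref{frozen}. The orbit of $0$ does not return to $0$, so $g_\xi^{\circ n}$ has local degree $d$ at $0$ for nearby $\xi$. Thus $H(a)$ is a transverse Misiurewicz parameter.

Second, $\tau\mapsto H_{\tau,s}|_{\mathrm{Mis}}$ is a holomorphic motion over the disk $|\tau|<\epsilon_0/\epsilon$. By S{\l}odkowski's theorem \cite{Sl}, it extends to a holomorphic motion of $\C$. So $H_s|_{\mathrm{Mis}}$ extends to a $K$-quasiconformal map of $\C$. These extensions move the points of $\mathrm{Mis}$ by $O(\epsilon)$, so their inverses are uniformly H\"older of exponent $1/K$ on $\Delta$. For $a,a'\in\mathrm{Mis}$, put $\xi=H(a)$ and $\xi'=H(a')$. By \eqref{frozen},
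\[
|H_\xi(a)-H_\xi(a')|\leq|\xi-\xi'|+|H_{\xi'}(a')-H_\xi(a')|\leq2|\xi-\xi'|.
\]
Hence $|a-a'|\leq C|\xi-\xi'|^{1/K}$. Therefore $\chi|_{H(\mathrm{Mis})}$ extends to a $1/K$-H\"older map from the closure of $H(\mathrm{Mis})$ onto $\partial\M_d$. The dimension bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimension}]
Let $\Sigma$ be a surface with $\B(\Sigma)\neq\emptyset$. By Theorem \ref{universal}, it contains $\epsilon$-copies of a fixed $\M_d$ for all $\epsilon$. Lemma \ref{holder} and Proposition \ref{closure} give $\HD(\B(\Sigma))\geq2/K$. Letting $\epsilon\to0$ gives $\HD(\B(\Sigma))=2$.

Now let $n=\dim_{\mathbb R}\Lambda$. Near an indifferent parameter of rank two in $W$, choose real-analytic coordinates $(\lambda,y)\in\C\times\mathbb R^{n-2}$. For an open set of values of $y$, the surface $\{y=\mathrm{const}\}$ contains an indifferent parameter of rank two. It thus meets $\B\cap W$ in a set of dimension $2$. The slicing inequality for Hausdorff measures \cite[Theorem 7.7]{Ma} gives $\HD(\B\cap W)\geq(n-2)+2$.
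\end{proof}

\section{Some Examples}\label{examples}

1. \emph{Real cubic polynomials.} For real $x$ and $y$, let
\[
R(z)=z+(z+2x)\bigl((z-x)^2+y^2\bigr).
\]
The fixed point $x+iy$ has multiplier $\lambda=1-2y^2+6ixy$, which is a submersion for $y\neq0$. When $\lambda$ is a non-real root of unity, the two finite critical points lie in the basins of two different parabolic points. They are therefore simple, with infinite and disjoint orbits. Hence these parameters belong to $\Lambda_0$ and to $\B$, and small tricorns accumulate at them. The bifurcation locus of real cubic polynomials has Hausdorff dimension $2$ near each such parameter.

\medskip

2. \emph{The tricorn.} In the family $\overline z^2+a$, the parameter $-2$ lies in $\Lambda_0$. It is a transverse Misiurewicz parameter by the proof of Lemma \ref{inside}, so $\B\neq\emptyset$.

Every transverse Misiurewicz parameter of this family lies in $\M_2^*$. It is also a limit of escaping parameters: in the proof of Lemma \ref{rescale}, take for $x$ a point of the basin of $\infty$, and solve $y_n(t)=0$. By Proposition \ref{closure}, $\B\subset\partial\M_2^*$. Consequently $\HD(\partial\M_2^*)=2$.

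\medskip

3. \emph{Full spaces of symmetric maps.} Consider all real polynomials of a given degree, or all rational maps of a given degree that commute with an antiholomorphic involution $\sigma$. The multiplier of a cycle $O$ has real rank two precisely when the multipliers of $O$ and $\sigma(O)$ have independent differentials on the corresponding complex space.

Distinct indifferent cycles with multipliers different from $1$ always have independent multipliers in the space of all polynomials or of all rational maps \cite{Le}. So in these spaces, $\B$ contains every map of $\Lambda_0$ that has an indifferent cycle $O\neq\sigma(O)$ of multiplier different from $\pm1$.

\medskip

Our results say nothing about the closure of the remaining bifurcations, such as those along parabolic arcs of odd period. They also leave the following points open.

\begin{question}
\leavevmode
\begin{enumerate}
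\item For which perturbations of the antiholomorphic family is the bijection $H$ of Theorem \ref{bijection} a homeomorphism?
\item Which real-affine distortions occur for the small copies in a given family? In particular, are they unbounded in the tricorn?
\end{enumerate}
\end{question}

\end{document}
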